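# Near-optimal multivariate time series prediction using linked clustered echo state networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clustered echo state networks (CESNs) assign one group of reservoir neurons to each of the $m$ variables of a time series, and in simulations they predict better than conventional echo state networks (ESNs). We prove how far each architecture can go on noisy series in which every variable is driven by a few others. For a broad class of nonlinear rules, a conventional ESN stays a positive distance from the optimal error as $m$ grows, at every size polynomial in $m$. A CESN with one input per cluster does so at every size, even with trained inter-cluster weights. Both error floors disappear when each cluster also receives a few inputs selected from the data. This linked CESN comes within any prescribed tolerance of the optimal error using $O(m)$ neurons and $O(\log m)$ samples. The required cluster size is the same for ring, Erdős–Rényi, scale-free and all other topologies under a common norm bound. All results are analytical.

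## 1 Introduction

An echo state network drives a fixed recurrent reservoir with a signal and trains only a linear readout [1]. For multivariate signals, Hariharan, Suresh and Chandrasekar [2] proposed the CESN, in which each variable has its own cluster and readout. It outperformed conventional ESNs on stock market, solar wind and Rössler data. They left two problems open: making the performance independent of the reservoir topology, and choosing the connectivity from the data. The later CGDT-CESN [3] addresses the second problem by placing inter-cluster edges according to rank correlations and then training their weights.

A related line of work feeds each local reservoir with known or inferred neighbouring variables [4–6]. We adopt that idea, together with delayed inputs [7], and claim no novelty for either. To our knowledge, the support for these forecasting schemes is numerical. Table 1 compares the architectures.

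| Method | Current inputs of a neuron | Coupling | Result proved here |
|---|---|---|---|
| Conventional ESN [1] | Random fraction of all variables | Unstructured | Error floor at every polynomial size |
| CESN [2] | One variable | Sparse, random | Error floor at every size |
| CGDT-CESN [3] | One variable | Correlation-guided, trained | Error floor at every size |
| Linked CESN | Own variable and selected ones | Any norm-bounded topology | Within $\varepsilon$ of optimal with $O(m)$ neurons |

*Table 1. One-step prediction of the series in Theorem 5.*

Existing theory does not decide this comparison. The approximation theorems for random ESNs in [8–10] use specially constructed recurrent matrices. Our approximation theorem concerns functions of the inputs supplied to a cluster, and it holds uniformly over all contractive recurrent matrices. On the negative side, Ghorbani et al. [11] showed that static random features on a high-dimensional sphere fit only low-degree polynomials; see also [12]. We prove such a barrier for recurrent networks with masked uniform input weights, dependent non-Gaussian data and arbitrary trained recurrent weights. Theorem 5, the main result, combines the upper and lower bounds.

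Section 2 fixes the prediction problem. Section 3 describes the linked reservoir and proves its topology-independent guarantee. Section 4 compares the architectures, Section 5 treats coupled chaotic maps, and Section 6 discusses the limitations.

## 2 Steps involved in prediction with a conventional ESN

A reservoir of $N$ neurons evolves by

$$
\mathbf x(t)=(1-\alpha)\mathbf x(t-1)+\alpha\tanh\big(\mathbf W_{\rm in}\mathbf u(t)+\mathbf W_r\mathbf x(t-1)+\mathbf b\big). \tag{1}
$$

We call the network *conventional* if the entries of $\mathbf W_{\rm in}$ are drawn independently of each other and of the data, each being zero with probability $1-p$ and otherwise uniform on $[-a,a]$. Ref. [2] uses $p=0.2$ and $a=\alpha=1$.

The series $\mathbf u(t)\in[-1,1]^m$, $m\ge2$, is generated as follows. A *channel* is a pair $(j,l)$ with $0\le l<q$, and its value at time $t$ is $u_j(t-l)$. Variable $i$ has an unknown set $S_i$ of at most $s$ parent channels, and for $t\ge0$

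$$
u_i(t+1)=F_i(t)+\xi_i(t+1),\qquad F_i(t)=f_i\big(\mathbf u_{S_i}(t)\big). \tag{2}
$$

The unknown rules $f_i$ are $\Lambda$-Lipschitz with $|f_i|\le1-\sigma$. The noise terms are i.i.d., have mean zero and are independent of the initial values. Their density $\omega\in C^1(\mathbb R)$ is positive exactly on $(-\sigma,\sigma)$ and has finite Fisher information $\mathcal I=\int\omega'^2/\omega$. An example is $\omega\propto(\sigma^2-\xi^2)^2$. Neither stationarity nor mixing is assumed. We write $\mathcal F_t$ for the history up to time $t$.

The forecast $\hat y_i(t)$ of $u_i(t+1)$ is an affine function of $\mathbf x(t)$. Weights used at time $t$ may depend on $\mathcal F_{t-1}$ and on independent random draws. The mean squared error is then

$$
\mathbb E\big(\hat y_i(t)-u_i(t+1)\big)^2=\operatorname{Var}\xi+\mathcal E_i(t),\qquad 
\mathcal E_i(t)=\mathbb E\big(\hat y_i(t)-F_i(t)\big)^2 .
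$$

No predictor can go below $\operatorname{Var}\xi$. We therefore measure performance by the *excess error* $\mathcal E_i(t)$ and by its average $\overline{\mathcal E}_i$ over the forecast times.

## 3 Linked clustered reservoir

The reservoir has $m$ clusters of $N_c$ neurons and is built in three steps.

**Link selection.** Divide $[-1,1]^s$ into cells of side $h$, where $1/h$ is an integer. Take $T_1$ consecutive samples starting at $t=q$, with $T_1$ a multiple of $q+1$. For each set $J$ of $s$ channels, fit $u_i(t+1)$ by its mean over the cell containing $\mathbf u_J(t)$. Let $J_i$ be a set with the smallest mean squared residual.

**State update.** Restart the clock with $\mathbf x(0)=0$. Put $d=s+1$, $Q=[-1,1]^{d+1}$ and $\mathbf v_i(t)=(u_i(t),\mathbf u_{J_i}(t),1)\in Q$. Neuron $n$ of cluster $i$ follows

$$
x_n(t)=\tanh\big(\theta_n\cdot\mathbf v_i(t)+r_n(t)\big),\qquad \mathbf r(t)=\mathbf W_r\mathbf x(t-1). \tag{3}
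$$

The $\theta_n$ are independent. Their first $d$ entries are drawn as in Section 2, and the last is a bias uniform on $[-a,a]$. The recurrent matrix is fixed or drawn independently. Its blocks are required only to satisfy

$$
\max_i\sum_j\big\|\mathbf W_r^{(ij)}\big\|_2\le\rho<1. \tag{4}
$$

This is a block version of the contraction condition in [1]. Every connection pattern meets it after rescaling.

**Training via ridge regression.** Let $\hat{\mathbf x}(t)$ be the state of cluster $i$ divided by $\sqrt{N_c}$. For a run of length $T$ and $0<\lambda\le1$, define

$$
\ell_t(\mathbf c)=\big(u_i(t+1)-\mathbf c\cdot\hat{\mathbf x}(t)\big)^2,\qquad 
L_t(\mathbf c)=\lambda T|\mathbf c|^2+\sum_{\tau=1}^t\ell_\tau(\mathbf c).
$$

Let $\mathbf c_t$ minimize $L_t$, with $\mathbf c_0=\mathbf c_{-1}=0$. The forecast is $\hat y_i(t)=\mathbf c_{t-2}\cdot\hat{\mathbf x}(t)$. Its readout depends on the data only through $\mathcal F_{t-1}$, so every forecast is out of sample.

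### 3.1 Data-driven selection of the links

As is usual in variable selection [13], each parent must have a detectable effect. We assume that for some $\gamma>0$,

$$
\mathbb E\big[(F_i(t)-H(\mathbf u_J(t)))^2\mid\mathcal F_{t-q}\big]\ge\gamma \tag{5}
$$

for all $t\ge q$, all bounded measurable $H$ and all sets $J$ of $s$ channels with $J\not\supseteq S_i$. Section 4.4 verifies this for analytic rules with $q=1$.

**Lemma 1.** *Assume (5), and choose $h$ with $4h+(1+\Lambda\sqrt s)^2h^2<\gamma/2$. There is $C=C(s,q,h,\gamma)$ such that, if $T_1\ge C\log(m/\delta)$, then $J_i\supseteq S_i$ for all $i$ with probability at least $1-\delta$.*

*Proof.* Let $\mathcal H$ be the finite set of cell-wise constant functions with values in $h\mathbb Z\cap[-1,1]$. For $H\in\mathcal H$ put

$$
D_t=\big(u_i(t+1)-H(\mathbf u_J(t))\big)^2-\xi_i(t+1)^2 .
$$

Then $|D_t|\le4$, $D_t$ is $\mathcal F_{t+1}$-measurable, and $\mathbb E[D_t\mid\mathcal F_{t-q}]$ is the left side of (5). Apply the Azuma–Hoeffding inequality in each residue class of $t$ modulo $q+1$. Outside an event of probability

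$$
2(q+1)\,m\,(qm)^s\,|\mathcal H|\exp\Big(-\frac{\gamma^2T_1}{512(q+1)}\Big),
$$

the time average of $D_t$ is within $\gamma/4$ of the average of its conditional means, for all $i,J,H$.

Subtract the common average of $\xi_i(t+1)^2$ from each mean squared residual, and call the result the score of $J$. If $J\supseteq S_i$, some $H\in\mathcal H$ is uniformly within $(1+\Lambda\sqrt s)h$ of $f_i$. The score is then at most $\gamma/4+(1+\Lambda\sqrt s)^2h^2$. If $J\not\supseteq S_i$, the score is at least $3\gamma/4-4h$, because rounding the cell means into $\mathcal H$ changes each squared residual by at most $4h$. The second value exceeds the first. ∎

### 3.2 Analysis of reservoir topologies

The neurons of a cluster are not independent features, since each feeds back on itself through the graph. The next theorem shows that this feedback cannot obstruct approximation.

Let the inputs and the evaluation time have any joint law that is independent of the weights. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the corresponding $L^2$ product and norm. Fix a cluster with input $\mathbf v$, and let $F=f(\mathbf v)$ with $f$ $\Lambda$-Lipschitz and $|f|\le1$. Define

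$$
\mathcal R_\lambda=\min_{\mathbf c}\Big\{\|F-\mathbf c\cdot\hat{\mathbf x}\|^2+\lambda|\mathbf c|^2\Big\}.
$$

**Theorem 1.** *For every $\varepsilon>0$ there is $\lambda=\lambda(\varepsilon,d,\Lambda,\rho,p,a)\in(0,1]$ such that*

$$
\mathbb E\,\mathcal R_\lambda\le\varepsilon\quad\text{whenever}\quad N_c\ge\frac{64}{\lambda^3(1-\rho)^2}.
$$

*This holds for every $m$, every input law and every $\mathbf W_r$ satisfying (4).*

*Proof.* Define $X\mathbf c=\mathbf c\cdot\hat{\mathbf x}$, $K=XX^*$ and the ridge residual $e=\lambda(K+\lambda)^{-1}F$. Then $\|X\|\le1$, $\|e\|\le1$, and

$$
\mathcal R_\lambda=\langle e,F\rangle,\qquad \frac1{N_c}\sum_n\langle e,x_n\rangle^2=\langle e,Ke\rangle\le\frac\lambda4. \tag{6}
$$

Sums over $n$ run over the cluster. Let $|\mathbf x|_*$ be the largest Euclidean norm of a cluster block of $\mathbf x$. By (4), $|\mathbf W_r\mathbf x|_*\le\rho|\mathbf x|_*$.

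*Step 1: replacing one neuron.* We apply the replace-one idea of [14] to neurons instead of samples. Any change of $\theta_n$ changes the state by a vector satisfying $|\Delta\mathbf x(t)|_*\le2+\rho|\Delta\mathbf x(t-1)|_*$. Hence

$$
|\Delta\mathbf x(t)|_*\le\frac2{1-\rho}. \tag{7}
$$

Let $e^{(n)}$ be the residual after $\theta_n$ is replaced by an independent copy. By (7), $K$ changes in norm by at most $4/((1-\rho)\sqrt{N_c})$. The resolvent identity gives

$$
\|e-e^{(n)}\|\le\frac4{\lambda(1-\rho)\sqrt{N_c}}\le\frac{\sqrt\lambda}2 .
$$

Let $x_n^\theta$ be the state of neuron $n$ when the whole network is run with $\theta_n=\theta$, and put $\Psi_n(\theta)=\langle e^{(n)},x_n^\theta\rangle$. By (6), the average of $\Psi_n(\theta_n)^2$ over $n$ is at most $\lambda$. The function $\Psi_n$ is independent of $\theta_n$, and the law of $\theta_n$ dominates $p^d$ times the uniform law on $aQ$. Therefore

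$$
\frac1{N_c}\sum_n\mathbb E\operatorname*{avg}_{aQ}|\Psi_n|\le p^{-d}\sqrt\lambda. \tag{8}
$$

*Step 2: continuation to large weights.* For $|\operatorname{Im}z|\le\pi/4$ we have $|\tanh z|\le1$ and $|\operatorname{Im}\tanh z|\le\tan|\operatorname{Im}z|$. Choose $\tau\in(0,\pi/4]$ with $\rho\tan\tau<\tau$, and consider the complex tube

$$
U=\Big\{\theta:\sum_k|\operatorname{Im}\theta_k|<\tau-\rho\tan\tau\Big\}.
$$

For $\theta\in U$, the imaginary part of the argument of $\tanh$ in (3) has $|\cdot|_*$-norm at most $\tau$ at all times. Indeed, this bound implies $|\operatorname{Im}\mathbf x|_*\le\tan\tau$, because $\tan y/y$ is increasing. At the next step the norm is then at most $(\tau-\rho\tan\tau)+\rho\tan\tau$. So $\Psi_n$ is holomorphic and bounded by $1$ on a tube that does not depend on the graph.

For any $A,\delta>0$ there is a constant $C$ such that every holomorphic $\Psi$ on $U$ with $|\Psi|\le1$ satisfies

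$$
\sup_{AQ}|\Psi|\le\delta+C\operatorname*{avg}_{aQ}|\Psi|. \tag{9}
$$

Otherwise take counterexamples with $C\to\infty$. By Montel's theorem a subsequence converges locally uniformly. Its limit vanishes on the real cube $aQ$, hence on $U$, yet has supremum at least $\delta$ on $AQ$. This is a contradiction.

*Step 3: threshold functions.* For bounded measurable $\phi$ put

$$
f_\phi(\mathbf v)=\operatorname*{avg}_{\theta\in Q}\phi(\theta)\operatorname{sgn}(\theta\cdot\mathbf v).
$$

These functions of $\mathbf v=(\mathbf y,1)$ are dense in $C([-1,1]^d)$, by the duality argument of [15, 10]. If a signed measure annihilates them, then by homogeneity it annihilates $\operatorname{sgn}(\mathbf w\cdot\mathbf y+b)$ for almost all $(\mathbf w,b)$. Almost all its one-dimensional projections therefore vanish, and so does its Fourier transform. The admissible $f$ form a compact set, so we can arrange $\sup|f-f_\phi|\le\varepsilon/4$ with $|\phi|\le B=B(\varepsilon,d,\Lambda)$.

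By (7), the recurrent input of neuron $n$ is bounded, for every real choice of its weights, by $\bar r_n=|r_n|+2\rho/(1-\rho)$. Since $\sum_nr_n^2\le\rho^2N_c$, the average of $\|\bar r_n\|$ over $n$ is at most $3/(1-\rho)$. For $\theta$ uniform on $Q$, the bias makes the density of $\theta\cdot\mathbf v$ at most $1/2$. Hence

$$
\operatorname*{avg}_{\theta\in Q}\big|x_n^{A\theta}-\operatorname{sgn}(\theta\cdot\mathbf v)\big|
\le\int_0^\infty\big(1-\tanh(Az-\bar r_n)\big)\,dz\le\frac{2\bar r_n+1}A .
$$

It follows that

$$
\langle e^{(n)},F\rangle\le\frac\varepsilon4+B\,\frac{2\|\bar r_n\|+1}A+B\sup_{AQ}|\Psi_n| .
$$

The left side has the same law as $\mathcal R_\lambda$. Taking expectations, averaging over $n$ and using (8) and (9), we obtain

$$
\mathbb E\,\mathcal R_\lambda\le\frac\varepsilon4+\frac{7B}{(1-\rho)A}+B\delta+BCp^{-d}\sqrt\lambda .
$$

Choose $A$, then $\delta$, then $\lambda$ so that each term is at most $\varepsilon/4$. ∎

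The gain $A$ appears only in the proof. The network itself keeps its input scaling, for instance $a=1$.

If $a$ may be increased, an explicit rate is available and contraction is unnecessary. Take $p=1$, $f=f_\phi$ with $|\phi|\le B$, and any finite $\rho$ in (4). Then

$$
\mathbb E\,\mathcal R_\lambda\le B^2\Big[\big(2N_c^{-1/2}+(4+8\rho^2)a^{-2/3}\big)^2+\lambda\Big]. \tag{10}
$$

To prove this, take $c_n=\phi(\theta_n/a)/\sqrt{N_c}$ and $z_n=\theta_n\cdot\mathbf v/a$. With $\operatorname{sgn}z_n$ in place of $x_n$, the output is an average of independent terms with mean $F$, so its root mean square error is at most $BN_c^{-1/2}$. Treating $|r_n|>a\eta/2$ and $|r_n|\le a\eta/2$ separately gives

$$
|x_n-\operatorname{sgn}z_n|\le2\cdot\mathbf 1\{|z_n|\le\eta\}+\frac{8r_n^2+2}{(a\eta)^2}.
$$

The average of the indicators has root mean square at most $\eta+\frac12N_c^{-1/2}$, and the average of $r_n^2$ is at most $\rho^2$. Setting $\eta=a^{-2/3}$ gives (10).

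## 4 Performance of linked CESNs

### 4.1 Prediction error of the trained network

**Theorem 2.** *Assume (2), (4) and (5). For every $\varepsilon>0$ there are $h,\lambda,N_0,T_0,C$, depending only on $\varepsilon,s,q,\Lambda,\gamma,\rho,p,a$, with the following property. If $N_c\ge N_0$, $T_1\ge C\log m$ and $T\ge T_0$, then the linked CESN has $\overline{\mathcal E}_i\le\varepsilon$ for every $i$.*

*Proof.* We use the follow-the-leader argument of [16]. Since $L_t(\mathbf c_t)\le L_t(0)\le T$, all $\mathbf c_t$ lie in the ball of radius $\lambda^{-1/2}$. On this ball $|\nabla\ell_t|\le4\lambda^{-1/2}$. Strong convexity of $L_t$ gives $|\mathbf c_t-\mathbf c_{t-1}|\le2\lambda^{-3/2}/T$, and so

$$
\ell_t(\mathbf c_{t-2})\le\ell_t(\mathbf c_t)+\frac{16}{\lambda^2T}.
$$

Also $\ell_t(\mathbf c_t)\le L_t(\mathbf c_t)-L_{t-1}(\mathbf c_{t-1})$. Summing over $t$ gives, for every $\mathbf c$,

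$$
\frac1T\sum_t\ell_t(\mathbf c_{t-2})\le\frac1T\sum_t\ell_t(\mathbf c)+\lambda|\mathbf c|^2+\frac{16}{\lambda^2T}.
$$

Take expectations conditional on the selection data and the reservoir weights. The noise variance cancels on the two sides. If $J_i\supseteq S_i$, minimizing over $\mathbf c$ bounds the conditional excess error by $\mathcal R_\lambda+16/(\lambda^2T)$. Here $\mathcal R_\lambda$ refers to the conditional input law and a uniform time in $\{1,\dots,T\}$, so Theorem 1 applies. If selection fails, the excess error is still at most $4/\lambda$.

Choose $\lambda$ and $N_0$ from Theorem 1 with tolerance $\varepsilon/3$. Then take $T_0=48/(\lambda^2\varepsilon)$, and use Lemma 1 with $\delta=\lambda\varepsilon/12$. ∎

### 4.2 Error floor of clusters with one input

Fix $i$ and $t\ge1$. Let $\mathcal P$ comprise $\mathcal F_{t-1}$ and all weights. Given $\mathcal P$, the only randomness in $\mathbf x(t)$ is $\xi=\xi(t)$. By (1), the forecast has the form

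$$
\hat y_i(t)=\sum_nG_n(\mathbf w_n\cdot\xi), \tag{11}
$$

where $\mathbf w_n$ is row $n$ of $\mathbf W_{\rm in}$ and the $G_n$ are smooth functions determined by $\mathcal P$. Recurrent weights, leak rate, biases and delayed inputs affect only the $G_n$.

Similarly $F_i(t)=\Phi(\xi_S)$ for a fixed set $S$ of $s$ variables. The function $\Phi$ is determined by $\mathcal F_{t-1}$, is $\Lambda$-Lipschitz and is bounded by $1$.

For a set $\mathcal B$ of multi-indices on $S$, let $\mathcal K_{\mathcal B}$ be the closed subspace of $L^2(\omega^{\otimes s})$ on which the distributional derivatives $\partial^\beta$, $\beta\in\mathcal B$, vanish in $(-\sigma,\sigma)^s$. Define

$$
\Delta(\mathcal B)=\mathbb E\operatorname{dist}^2(\Phi,\mathcal K_{\mathcal B}).
$$

This quantity depends on the series and not on the network.

**Theorem 3.** *Suppose each row of $\mathbf W_{\rm in}$ has at most one nonzero entry. For every size, recurrent matrix and readout,*

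$$
\mathcal E_i(t)\ge\Delta(\{\mathbf e_j+\mathbf e_l\})\qquad\text{for all distinct } j,l\in S.
$$

*If the readout uses only the cluster of variable $i$, then also $\mathcal E_i(t)\ge\mathbb E\operatorname{Var}(F_i(t)\mid\mathcal P,\xi_i)$.*

*Proof.* By (11), the forecast is a sum of functions of single coordinates of $\xi$. Averaging over the coordinates outside $S$ preserves this form and cannot increase the error. Such sums are annihilated by $\partial_j\partial_l$, which proves the first bound. With a cluster-wise readout the forecast depends only on $\mathcal P$ and $\xi_i$, which proves the second. ∎

Both bounds apply to the CESN of [2] and to the CGDT-CESN, whose update is Eqs. (20)–(21) of [3]. Their inter-cluster edges carry the other variables one step too late, whatever weights they are given.

### 4.3 Error floor of the conventional ESN

A conventional ESN receives all variables at once, but only through random mixtures.

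**Theorem 4.** *Fix $k\ge2$, $s$, $\Lambda$ and $\omega$, and let $m\to\infty$. A conventional ESN satisfies $\mathcal E_i(t)\ge\Delta(\mathcal B)-o(1)$ in each of these cases:*

*(a) $p$ is fixed, $N=o(m^k)$, and $\mathcal B$ contains all multi-indices of order $k$. Here $\mathcal K_{\mathcal B}$ consists of the polynomials of degree below $k$.*

*(b) $p=p(m)$ is arbitrary, $N=o((m/\log m)^k)$, and $\mathcal B$ consists of one multi-index with $k$ entries equal to $1$ and the rest zero.*

*The $o(1)$ is uniform in $i$, $t$, the rules, the input scaling, the leak rate, and all recurrent, bias and readout weights.*

The scaling $a$ can be absorbed into the $G_n$, so take $a=1$. Choose $k$ disjoint blocks of $M=\lfloor(m-s)/k\rfloor$ variables outside $S$. Let $\mathbf w_n^{(l)}$ be the part of row $n$ in block $l$, and put

$$
\mathbf z_n=\mathbf w_n^{(1)}\otimes\dots\otimes\mathbf w_n^{(k)},\qquad \mu=\mathbb E|\mathbf w_n^{(l)}|^2=pM/3 .
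$$

**Lemma 2.** *Let $\beta$ be a multi-index on $S$ with $j$ nonzero entries, and let $N\le M^k/16$. On an event $\Omega$ of probability at least $1-2kNe^{-\mu/(128k^2)}$, there is a vector $\mathbf g$ with $\mathbf g\cdot\mathbf z_n=\mathbf w_n^\beta$ for all $n$. Moreover,*

$$
\mathbb E\big[|\mathbf g|^2;\Omega\big]\le4Np^j/\mu^k .
$$

*Proof.* Let $d_n$ be the distance from $\mathbf z_n$ to the span of the other tensors, and let $\Omega=\{d_n^2\ge\mu^k/4\text{ for all }n\}$. We bound its probability by revealing one tensor factor at a time, following the idea of [17].

Fix the other rows, let $\Pi$ project onto the span of their tensors, and drop the index $n$. Put

$$
Y_l=\big(\mathbb E[\,|\Pi\mathbf z|^2\mid\mathbf w^{(1)},\dots,\mathbf w^{(l)}]\big)^{1/2}.
$$

Then $Y_k=|\Pi\mathbf z|$ and $Y_0^2\le(p/3)^kN\le\mu^k/16$. As a function of $\mathbf w^{(l)}$, $Y_l$ is a seminorm with Lipschitz constant at most

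$$
\Lambda_l=\mu^{(k-l)/2}\prod_{l'<l}|\mathbf w^{(l')}|.
$$

Its mean over $\mathbf w^{(l)}$ is at most $Y_{l-1}$.

A convex $1$-Lipschitz function of independent $[-1,1]$-valued variables exceeds its mean by more than $\tau$ with probability at most $e^{-\tau^2/8}$ [18, Theorem 6.10]. Take $\tau=\sqrt\mu/(4k)$, and also apply Chernoff's lower-tail bound to $|\mathbf w^{(l)}|^2$. Outside an event of probability $2ke^{-\mu/(128k^2)}$, we have for all $l$

$$
Y_l\le Y_{l-1}+\tau\Lambda_l,\qquad|\mathbf w^{(l)}|^2\ge\Big(1-\frac1{2k}\Big)\mu .
$$

The second inequality gives $|\mathbf z|^2\ge\mu^k/2$ and $\Lambda_l/|\mathbf z|\le\sqrt{2/\mu}$. Hence $|\Pi\mathbf z|/|\mathbf z|\le\sqrt2/4+\sqrt2/4$, and $d_n^2\ge|\mathbf z|^2/2\ge\mu^k/4$. A union bound over $n$ gives the probability claim.

On $\Omega$ the Gram matrix $\Gamma$ of the tensors is invertible, with $(\Gamma^{-1})_{nn}=d_n^{-2}$. The shortest solution has $|\mathbf g|^2=\mathbf y^\top\Gamma^{-1}\mathbf y$, where $y_n=\mathbf w_n^\beta$. Reversing the sign of $\mathbf w_n^{(1)}$ preserves the law of the weights, $\Omega$ and $\mathbf y$, but reverses the off-diagonal entries in row $n$ of $\Gamma^{-1}$. The off-diagonal terms therefore have mean zero. Finally, $\mathbb Ey_n^2\le p^j$. ∎

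*Proof of Theorem 4.* We first check that, for each $\beta\in\mathcal B$, an interpolating vector $\mathbf g_\beta$ exists with probability tending to one, and that $|\mathbf g_\beta|\to0$ in probability. In case (a) this follows from Lemma 2. In case (b) it follows from Lemma 2 with $j=k$ when $pm\ge C_0\log m$, for a large constant $C_0$. For smaller $p$, all $\mathbf w_n^\beta$ vanish with probability at least $1-Np^k\to1$, and we take $\mathbf g_\beta=0$.

Now condition on $\mathcal P$. Expectations, products and norms below refer to $\xi$. We annihilate the ridge functions in (11) by a differential operator, a classical device [19]. Let $J$ range over the sets containing one variable from each block, and put $\partial_J=\prod_{j\in J}\partial_j$. Then

$$
\Big(\partial^\beta-\sum_Jg_{\beta,J}\,\partial_J\Big)\hat y_i=\sum_n\big(\mathbf w_n^\beta-\mathbf g_\beta\cdot\mathbf z_n\big)G_n^{(k)}(\mathbf w_n\cdot\xi)=0. \tag{12}
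$$

For $\varphi\in C_c^\infty((-\sigma,\sigma)^s)$, define two functions of $\xi_S$:

$$
\psi=(-1)^k\,\partial^\beta\varphi/\omega^{\otimes s},\qquad\tilde\varphi=\varphi/\omega^{\otimes s}.
$$

Let $\zeta_J=\prod_{j\in J}(-\omega'/\omega)(\xi_j)$. The $\zeta_J$ are centred, orthogonal and independent of $\xi_S$, and each has squared norm $\mathcal I^k$. Integration by parts and (12) give

$$
\langle\psi,\hat y_i\rangle=\mathbb E[\tilde\varphi\,\partial^\beta\hat y_i]
=\mathbb E\Big[\tilde\varphi\sum_Jg_{\beta,J}\zeta_J\,\hat y_i\Big]
=\mathbb E\Big[\tilde\varphi\sum_Jg_{\beta,J}\zeta_J\,(\hat y_i-\Phi)\Big].
$$

By the Cauchy–Schwarz inequality,

$$
|\langle\psi,\hat y_i\rangle|\le\|\tilde\varphi\|\,\mathcal I^{k/2}\,|\mathbf g_\beta|\,\|\hat y_i-\Phi\|. \tag{13}
$$

By the definition of $\mathcal K_{\mathcal B}$, finite sums of the functions $\psi$ are dense in $\mathcal K_{\mathcal B}^\perp$. The possible $\Phi$ lie in a fixed compact subset of $L^2$. So for each $\eta>0$ there is a finite list of such sums, of norm at most one and independent of $m$, such that every $\Phi$ satisfies $\langle\psi,\Phi\rangle\ge\operatorname{dist}(\Phi,\mathcal K_{\mathcal B})-\eta$ for some $\psi$ in the list. With (13), this gives

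$$
\operatorname{dist}(\Phi,\mathcal K_{\mathcal B})-\eta\le\Big(1+C_\eta\max_\beta|\mathbf g_\beta|\Big)\|\hat y_i-\Phi\| .
$$

With probability tending to one, the factor in parentheses is at most $1+\eta$. The distance is at most one, so in that event $\|\hat y_i-\Phi\|^2\ge\operatorname{dist}^2(\Phi,\mathcal K_{\mathcal B})-4\eta$. Average over $\mathcal P$, let $m\to\infty$, and then let $\eta\to0$. ∎

The exponent in (a) is sharp. Take $q=\alpha=1$, $\mathbf W_r=0$ and biases uniform on $[-1,1]$. The vectors $(\tanh^{(l)}(b_n)\,\mathbf w_n^{\otimes l})_{l\le k}$ lie in a space of dimension $\binom{m+k}k$. A nonzero linear functional is nonzero on such a vector with probability at least $p^k$, since it suffices for the mask to retain one of its monomials. Thus $N=\lceil2p^{-k}\binom{m+k}k\rceil$ neurons span the space with probability tending to one. Taylor expansion then shows that, at input scaling $a\to0$, a suitable readout reproduces any polynomial of degree at most $k$ with error $O(a)$.

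### 4.4 Comparison of the architectures

**Theorem 5 (main result).** *Let $q=1$ and $s\ge2$. Suppose each variable follows the same rule $f$, applied to its own $s$ distinct parents, with arbitrary wiring. Assume that $f$ is real-analytic near $[-1,1]^s$, depends on every argument, is not a polynomial, and has $\partial_1\partial_2f\not\equiv0$. Then, for every variable $i$:*

1. *For every $\varepsilon>0$, the linked CESN attains $\overline{\mathcal E}_i\le\varepsilon$ with $O(m)$ neurons and $O(\log m)$ samples, uniformly over all topologies satisfying (4).*
2. *Every network (1) with one input per neuron, including the CESN and the CGDT-CESN, has $\overline{\mathcal E}_i\ge\delta$, whatever its size.*
3. *For each fixed $K$ and $p$, every conventional ESN with $N\le m^K$ has $\overline{\mathcal E}_i\ge\delta_K-o(1)$ as $m\to\infty$.*

*The constants $\delta,\delta_K>0$ depend only on $f$, $\omega$ and, for the latter, $K$.*

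*Proof.* Here $\Phi=f(\mathbf z+\cdot)$, with $\mathbf z$ in the compact cube $[-1+\sigma,1-\sigma]^s$. If $\partial^\beta f\not\equiv0$ for some $\beta\in\mathcal B$, then by analyticity this derivative vanishes identically on no open box. The continuous function $\mathbf z\mapsto\operatorname{dist}(f(\mathbf z+\cdot),\mathcal K_{\mathcal B})$ therefore has a positive minimum. Theorem 3 gives statement 2, and Theorem 4(a) with $k>K$ gives statement 3.

For the same reason,

$$
\gamma=\min_{j,\mathbf z}\mathbb E\operatorname{Var}_{\xi_j}f(\mathbf z+\xi)>0 .
$$

A function that omits parent $j$ does not depend on $\xi_j$ given the past. So (5) holds, and Theorem 2 gives statement 1. ∎

The number of neurons in statement 1 has the optimal order. Suppose $m'$ variables have pairwise disjoint parent sets, which is possible with $m'=\lfloor m/s\rfloor$. Given $\mathcal P$, their centred targets are orthogonal and have variance at least $\gamma$. The centred forecasts lie in a space of dimension at most $N$. Bessel's inequality gives $\sum_i\mathcal E_i(t)\ge\gamma(m'-N)$.

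The order $\log m$ is also necessary for identifying the parents. Since $u_i\in[-1,1]$, each time step carries at most $\log2+\int\omega\log\omega$ nats about $S_i$. Fano's inequality, applied to the $\binom ms$ possible parent sets, gives the claim.

## 5 Chaotic system

The floors can be computed exactly for a noisy network of quadratic maps:

$$
u_i(t+1)=(1-\sigma)\big(1-2z_i(t)^2\big)+\xi_i(t+1),\qquad z_i=(1-\kappa)u_i+\kappa u_{j(i)} .
$$

Here $j(i)\ne i$ is an unknown neighbour and $0<\kappa<1$. As $\sigma,\kappa\to0$, each unit becomes the fully chaotic logistic map. Let $\omega$ be symmetric, and put $\nu=\mathbb E\xi^2$, $\nu'=\operatorname{Var}(\xi^2)$ and $D=2(1-\sigma)$.

Given the past, $z_i=\bar z+\chi$ with $\chi=(1-\kappa)\xi_i+\kappa\xi_{j(i)}$. Hence

$$
\Phi=\text{const}-D(2\bar z\chi+\chi^2).
$$

The part of $\Phi$ orthogonal to affine functions is $-D(\chi^2-\mathbb E\chi^2)$. The part orthogonal to additive functions is $-2D\kappa(1-\kappa)\xi_i\xi_{j(i)}$. Their variances, and the conditional variance of $\Phi$ given $\xi_i$, yield Table 2.

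| Method | Size | Excess error |
|---|---|---|
| Conventional ESN, fixed $p$ | $o(m^2)$ | $\ge D^2\big[4\kappa^2(1-\kappa)^2\nu^2+((1-\kappa)^4+\kappa^4)\nu'\big]-o(1)$ |
| CESN or CGDT-CESN | Any | $\ge D^2\big[4\kappa^2(1-\kappa)^2\nu^2+\kappa^4\nu'+4\kappa^2\nu\,\mathbb E\bar z^2\big]$ |
| Either, with a global readout | Any | $\ge4D^2\kappa^2(1-\kappa)^2\nu^2$ |
| Linked CESN | $O(m)$ | $\le\varepsilon$, for any fixed $\varepsilon>0$ |

*Table 2. Proved bounds for the coupled quadratic maps.*

If $1-2z^2$ is replaced by $\sin(\pi z)$, the rule meets every hypothesis of Theorem 5. No polynomial number of neurons then removes the floor of the conventional ESN.

## 6 Discussion and conclusion

The input layer limits what a reservoir can do with the newest observation. Random mixing requires of order $m^k$ neurons to recover terms of degree $k$. One input per cluster avoids this cost but excludes products of simultaneous values of different variables. A few selected input links avoid both losses.

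For the series studied here, Theorems 1 and 2 answer the two questions of [2]. The connectivity is learned from the data, and the accuracy guarantee does not depend on the topology. The same arguments also prove a version of the advantage observed in [2]. For uncoupled variables following a non-polynomial analytic rule, clusters with one input and a bias need $O(m)$ neurons, while Theorem 4 leaves a floor for every conventional ESN of polynomial size.

### 6.1 Limitations and future directions

- No simulations were run, and nothing is claimed about the datasets of [2, 3]. The bounds concern one-step forecasts, and the linked readout is refitted on an expanding window.
- The floors require noise and shrink with its amplitude. They do not cover the noise-free Rössler benchmark, or deep reservoirs that apply several nonlinear layers within one step.
- At fixed input scaling, $N_0$ comes from a compactness argument and may be large. Condition (4) is stronger than a spectral radius below one. The explicit bound (10) avoids both restrictions for targets $f_\phi$, but needs large input scaling.
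- Link selection examines $O(m^s)$ sets per variable and uses bounds on $s,q,\Lambda,\gamma$.
- Dependence on earlier times is supplied by delayed channels. A topology-independent guarantee for memory stored in the reservoir itself is not proved here.
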